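# Short proofs for triangles in pentagon-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ergemlidze and Methuku proved that a $C_5$-free graph on $n$ vertices has at most $(1+o(1))\,n^{3/2}/(3\sqrt2)$ triangles. We give a one-page proof of the stronger bound $n^{3/2}/(2\sqrt6)+9n$, using one weighted count of walks and Hölder's inequality. We also give a short, self-contained proof of the optimal constant $1/(3\sqrt3)$, which was recently obtained by Cui, Győri, Zhang and Zhu.

## 1. Introduction

Let $\operatorname{ex}(n,K_3,C_5)$ be the maximum number of triangles in an $n$-vertex graph with no cycle of length five. Bollobás and Győri [3] constructed such graphs with $(1+o(1))\,n^{3/2}/(3\sqrt3)$ triangles. Upper bounds of the form $(c+o(1))\,n^{3/2}$ were proved with the following constants.

| $c$ | Authors |
|---|---|
| $5/4$ | Bollobás and Győri [3] |
| $\sqrt3/2$ | Alon and Shikhelman [1] |
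| $1/(2\sqrt2)$ | Ergemlidze, Győri, Methuku and Salia [7] |
| $1/(3\sqrt2)\approx0.2357$, refined to $0.231975$ | Ergemlidze and Methuku [8] |
| $1/(2\sqrt6)\approx0.2041$ | Lv, He and Lu [9] |
| $1/(3\sqrt3)\approx0.1925$, which is optimal | Cui, Győri, Zhang and Zhu [5] |

Our main purpose is to give a simple proof of the main theorem of [8], in the following stronger form.

**Theorem 1.** *For every $n$,*
$$\operatorname{ex}(n,K_3,C_5)\le \frac{n^{3/2}}{2\sqrt6}+9n .$$

Since $2\sqrt6>3\sqrt2$, this implies the theorem of [8]. It also implies the refinement in [8] and the bound of [9], with an explicit linear error term.

The proof in [8] classifies the blocks of triangles and decomposes the edges into three kinds of pieces. It then controls the minimum and maximum degrees, counts paths of length five through each kind of piece, and optimizes over their proportions. Our proof needs none of these steps. We weight the edges so that each vertex reaches each triangle in two steps with total weight at most one, apart from degenerate walks. **Section 2 is the complete proof.**

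Section 3 is an addition that is not needed for Theorem 1. It gives a short proof of the optimal constant.

**Theorem 2** (Cui, Győri, Zhang and Zhu [5]).
$$\operatorname{ex}(n,K_3,C_5)\le(1+o(1))\frac{n^{3/2}}{3\sqrt3}.$$

The proof in [5] uses the sparse counting and removal lemmas of Conlon, Fox, Sudakov and Zhao [4], an iterated partition argument, and a long estimate for weighted bipartite digraphs. We replace these by one eigenvalue inequality, (4) below, which we prove directly.

**What is new, and what is borrowed.** The two constants are known. The contributions are the two proofs and the explicit error term in Theorem 1.

- The local facts in Lemma 3 and Step 1 are essentially those used in [7, 8]. We prove them again.
- Counting walks of length three goes back to the work of Erdős and Simonovits [6] on $\{C_4,C_5\}$-free graphs.
- Inequality (3) is a case of the Blakley–Roy inequality [2]. We include its proof.
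- Section 3 shares three ideas with [5]: orienting two sides of each triangle, averaging over a partition, and comparing differently oriented closed 4-walks.
- Building a partition by rounding eigenvectors is a standard device from spectral proofs of regularity lemmas; see [10].

The result of [9] is quoted from [5]. We have not seen its proof and make no claim about how its method relates to ours.

**Notation.** Throughout, $G$ is a $C_5$-free graph with $n$ vertices and $T$ triangles. Deleting edges that lie in no triangle does not change $T$, so we assume that **every edge lies in a triangle**. We write $N(v)$ for the neighbourhood of $v$, and put $N[v]=N(v)\cup\{v\}$ and $d(v)=|N(v)|$. The number of triangles containing $v$ is $t(v)$, which is also the number of edges of $G[N(v)]$. Walks are ordered.

## 2. Proof of Theorem 1

**Lemma 3.** *Let $v$ be a vertex of $G$.*

*(a) Every component of $G[N(v)]$ is a triangle or a star with at least one edge. Hence $t(v)\le d(v)$.*

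*(b) If $y\notin N[v]$ and $x,x'$ are distinct common neighbours of $v$ and $y$, then $\{x,x'\}$ is a component of $G[N(v)]$. Hence $v$ and $y$ have at most two common neighbours.*

*(c) At most $3d(v)$ walks of length two from $v$ end in $N[v]$, and there are at most $3n$ walks of length two from $v$ in all. Hence $\sum_x d(x)^2\le3n^2$.*

*Proof.* (a) The graph $G[N(v)]$ has no isolated vertex. It has no path with three edges, since such a path would form a $C_5$ with $v$.

(b) By (a), $x$ has a neighbour $u$ in $N(v)$. Any such $u\ne x'$ gives the 5-cycle $vuxyx'$. So $x'$ is the only neighbour of $x$ in $N(v)$, and vice versa.

(c) Exactly $d(v)+2t(v)\le3d(v)$ of the walks end in $N[v]$. By (b), at most two end at each other vertex. Finally, $\sum_x d(x)^2$ is the total number of walks of length two. ∎

**The weights.** For adjacent $v$ and $x$, let $C$ be the component of $G[N(v)]$ containing $x$, and put
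$$w(v,x)=\frac{|E(C)|}{|V(C)|}.$$
Put $w(v,x)=0$ for all other pairs. Then $\sum_x w(v,x)=t(v)$, and Lemma 3(a) gives $\frac12\le w(v,x)\le1$ for adjacent $v,x$. A component with two vertices gives weight $\frac12$, so Lemma 3(b) yields
$$\sum_{x\in N(y)}w(v,x)\le1\qquad\text{whenever } y\notin N[v].\tag{1}$$

We bound the following sum from both sides:
$$W=\sum_{v,x,y,z}w(v,x)\,w(x,y)\,w(y,z)=\sum_{v,x,y}w(v,x)\,w(x,y)\,t(y).$$

**Upper bound.** Consider the tuples $(v,x,y,Q)$ in which $vxy$ is a walk and $Q$ is a triangle containing $y$. Give each tuple the weight $w(v,x)w(x,y)\le1$. Their total weight is $W$.

Call a tuple *degenerate* if $v\in N[y]$ or $Q\subseteq N[x]$. For each $y$, there are at most $3d(y)t(y)\le3d(y)^2$ tuples of the first kind. A triangle inside $N[x]$ either contains $x$ or is a component of $G[N(x)]$. So for each $x$, there are at most $d(x)\bigl(2t(x)+d(x)\bigr)\le3d(x)^2$ tuples of the second kind. By Lemma 3(c), the degenerate tuples have total weight at most $18n^2$.

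Now fix $v$ and $Q$, and consider the nondegenerate tuples $(v,x,y,Q)$. In each of them $v,x\notin Q$. Two tuples with $x\ne x'$ and $y\ne y'$ would give the 5-cycle $vxyy'x'$. The edges $xy$ therefore pairwise intersect. Since they join $V(G)\setminus Q$ to $Q$, they form a star.

- If they all share $y$, the total weight is at most $\sum_{x\in N(y)}w(v,x)\le1$, by (1).
- If they all share $x$, choose $q\in Q\setminus N[x]$. Every $y$ that occurs is adjacent to $q$, so the total weight is at most $\sum_{y\in N(q)}w(x,y)\le1$, again by (1).

There are $nT$ pairs $(v,Q)$, so
$$W\le nT+18n^2.\tag{2}$$

**Lower bound.** Put $s(x,y)=w(x,y)+w(y,x)$ and $\sigma(x)=\sum_y s(x,y)$. Let
$$S=\sum_{v,x,y,z}s(v,x)\,s(x,y)\,s(y,z)=\sum_{x,y}s(x,y)\,\sigma(x)\sigma(y).$$
Hölder's inequality, with sums over ordered pairs of adjacent vertices, gives
$$(6T)^3=\Bigl(\sum s(x,y)\Bigr)^3\le S\cdot\sum\frac{s(x,y)}{\sigma(x)}\cdot\sum\frac{s(x,y)}{\sigma(y)}\le Sn^2.\tag{3}$$

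On every edge, the ratio $w/s$ lies in $[\frac13,\frac23]$. For $\alpha,\beta,\gamma$ in this interval,
$$\alpha\beta\gamma+(1-\alpha)(1-\beta)(1-\gamma)\ge\tfrac29 .$$
Indeed, the left side is affine in each variable, and it equals $\frac13$ or $\frac29$ at each corner of the cube. So a walk and its reverse together contribute to $W$ at least $\frac29$ of what the walk contributes to $S$. Thus $2W\ge\frac29S$, and (3) gives $W\ge24T^3/n^2$.

**Conclusion.** Put $T_0=n^{3/2}/(2\sqrt6)$. The two bounds on $W$ give
$$24\,T(T+T_0)(T-T_0)=24T^3-n^3T\le18n^4.$$
If $T\ge T_0$, then $24\,T(T+T_0)\ge48T_0^2=2n^3$, so $T-T_0\le9n$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Put $\Delta=n^{3/5}$. By Lemma 3(a) and (c), at most $3n^2/\Delta=o(n^{3/2})$ triangles contain a vertex of degree greater than $\Delta$. Delete the edges at these vertices, and then the edges that no longer lie in a triangle. We may thus assume that all degrees are at most $\Delta$. We may also assume that $T\ge n^{3/2}/6$, since otherwise there is nothing to prove.

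### Step 1. Reduction to an eigenvalue inequality

Call a triangle *ordinary* if it lies in no $K_4$. A vertex outside a $K_4$ has at most one neighbour in it, since otherwise there is a $C_5$. So a $K_4$ shares no edge with another $K_4$ or with an ordinary triangle.

At most one edge of an ordinary triangle $xyz$ lies in another triangle. Indeed, further triangles $xyu$ and $xzu'$ give a $K_4$ if $u=u'$, and the 5-cycle $xuyzu'$ otherwise. In each ordinary triangle we can therefore choose an *apex*: a vertex whose two sides lie in no other triangle. The *blocks at $x$* are the ordinary triangles with apex $x$ and the copies of $K_4$ containing $x$.

Define two 0/1 matrices indexed by the vertices. Let $U(x,v)=1$ if $xv$ is a side of an ordinary triangle with apex $x$. Let $K(x,v)=1$ if $xv$ is an edge of a $K_4$. The matrices $U$, $U^{\mathsf T}$ and $K$ have disjoint supports. Put
$$R=U+\tfrac23K,\qquad A=R+R^{\mathsf T},\qquad B=A-\tfrac13K.$$
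Then $B$ is a 0/1 matrix. The matrix $A$ equals $\frac43$ on edges of $K_4$'s and is 0 or 1 elsewhere.

Let $r=R\mathbf 1$, $c=R^{\mathsf T}\mathbf 1$ and $a=r+c=A\mathbf 1$. Then $r(x)$ is twice the number of blocks at $x$. Each $K_4$ has four vertices and four triangles, so $\sum_x r(x)=\sum_x c(x)=2T$.

Let $\lambda=\|A\|$ be the largest eigenvalue of $A$. We will prove that
$$\lambda^4\le(1+o(1))\sum_x r(x)a(x).\tag{4}$$

First we deduce Theorem 2 from (4). Put $E=\sum a(x)^2$, and define $p\in(0,1)$ by $\sum r(x)a(x)=pE$. Cauchy–Schwarz, with sums over the vertices with $a(x)>0$, gives
$$4T^2\le pE\sum\frac{r(x)}{a(x)},\qquad 4T^2\le(1-p)E\sum\frac{c(x)}{a(x)}.$$
Multiply these by $1-p$ and $p$ respectively and add, to get $4T^2\le p(1-p)En$.

Also $E=\|A\mathbf 1\|^2\le\lambda^2n$. So (4) gives $E^2\le(1+o(1))\,pEn^2$, that is, $E\le(1+o(1))\,pn^2$. Therefore
$$4T^2\le(1+o(1))\,p^2(1-p)\,n^3\le\Bigl(\frac4{27}+o(1)\Bigr)n^3,$$
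which is Theorem 2.

It remains to prove (4). Fix $0<\varepsilon<1$, and let $n$ be large in terms of $\varepsilon$. All constants in $O(\cdot)$ are absolute. We write $\alpha\approx\beta$ for $\alpha=\beta+O(\varepsilon n^2)$.

### Step 2. The large eigenvalues

We have $\lambda\ge\mathbf 1^{\mathsf T}A\mathbf 1/n=4T/n$. By Lemma 3(c), the row sums of $A^2$ are $O(n)$. Hence $\lambda=\Theta(\sqrt n)$. Lemma 3(b) and (c) also give
$$\operatorname{tr}A^4=\sum_{v,y}\bigl(A^2(v,y)\bigr)^2=O\Bigl(\sum_v\bigl(d(v)^2+n\bigr)\Bigr)=O(n^2).$$
Since $G$ has no $C_5$, every closed 5-walk consists of a triangle and one step taken back and forth. So $\operatorname{tr}A^5=O\bigl(\sum_v t(v)d(v)\bigr)=O(n^2)$.

Let $z_1,\dots,z_n$ be an orthonormal eigenbasis of $A$, with eigenvalues $\lambda_1=\lambda,\lambda_2,\dots,\lambda_n$. Put $L=\{i:|\lambda_i|\ge\varepsilon\lambda\}$. The bound on $\operatorname{tr}A^4$ gives $|L|=O(\varepsilon^{-4})$. Moreover,
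$$\operatorname{tr}A^5\ge\lambda^5-\lambda\sum_{i\in L\setminus\{1\}}\lambda_i^4-\varepsilon\lambda\operatorname{tr}A^4 .$$
Dividing by $\lambda$ and rearranging, we get
$$\lambda^4\le\frac12\sum_{i\in L}\lambda_i^4+O(\varepsilon n^2).\tag{5}$$

### Step 3. Averaging

We now turn the right side of (5) into a count of walks.

Put $\delta=1/\log n$. For each $i\in L$, round the coordinates of $z_i$ as follows. Those of absolute value less than $1/n$ become zero. The others are rounded towards zero to the nearest number $\pm(1-\delta)^j$ with $j\in\mathbb Z$. The rounded vector takes $O(\log^2n)$ values and is within distance $\delta+n^{-1/2}$ of $z_i$.

Partition the vertices according to the values of these $|L|$ rounded vectors. There are $k=n^{o(1)}$ classes. Let $P$ be the matrix that averages a vector over each class. It has nonnegative entries, and it is the orthogonal projection onto the vectors that are constant on classes. Thus $\|Pz_i-z_i\|=o(1)$ for $i\in L$.

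Write $\|\cdot\|_F$ for the Frobenius norm. Summing over the classes $C$ and using Lemma 3(b) and (c), we obtain
$$\|PA\|_F^2=\operatorname{tr}(PA^2)=\sum_C\frac1{|C|}\sum_{v,y\in C}A^2(v,y)\le\frac{16}9\sum_C\bigl(2|C|+3\Delta\bigr)=O(n).$$

We claim that if $0\le X,Y\le A$ entrywise, then
$$\operatorname{tr}(PXYA^2)=\sum_{i=1}^n\lambda_i^2\langle Pz_i,XYz_i\rangle\approx\sum_{i\in L}\lambda_i^2\langle z_i,XYz_i\rangle.\tag{6}$$
Since $\|X\|,\|Y\|\le\lambda$, replacing $Pz_i$ by $z_i$ for all $i\in L$ changes the sum by $o(n^2)$. For $i\notin L$, write the $i$th term as $\lambda_i\langle PAz_i,PXYz_i\rangle$. By Cauchy–Schwarz, the absolute values of these terms sum to at most
$$\varepsilon\lambda\,\|PA\|_F\,\|PXY\|_F\le\varepsilon\lambda^2\|PA\|_F^2=O(\varepsilon n^2).$$
Here we used $\|Y\|\le\lambda$ and the entrywise bound $0\le PX\le PA$. This proves (6).

Apply (6) with $(X,Y)=(A,R)$. Since $R+R^{\mathsf T}=A$, we have $\langle z_i,Rz_i\rangle=\lambda_i/2$. Therefore
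$$\frac12\sum_{i\in L}\lambda_i^4\approx\operatorname{tr}(PARA^2)=\operatorname{tr}(PAUAB)+\tfrac13\operatorname{tr}(PAUAK)+\tfrac23\operatorname{tr}(PAKA^2).$$
The middle trace on the right satisfies
$$\operatorname{tr}(PAUAK)\le\operatorname{tr}(PA^3K)=\operatorname{tr}(PKA^3)\approx\operatorname{tr}(PAKA^2).$$
The inequality holds because $U\le A$ and all the matrices are nonnegative. The equality follows by transposing. For the last step, apply (6) to $(K,A)$ and to $(A,K)$; both give $\sum_{i\in L}\lambda_i^3\langle z_i,Kz_i\rangle$. Combining these estimates with (5), we obtain
$$\lambda^4\le\operatorname{tr}(PAZ)+O(\varepsilon n^2),\qquad\text{where } Z=UAB+KA^2.\tag{7}$$

### Step 4. Counting the walks

The entry $Z(x,y)$ is the total weight of the walks $xvuy$ whose first edge lies in a block $Q$ at $x$. Such a walk has weight $A(v,u)B(u,y)$ if $Q$ is a triangle, and $A(v,u)A(u,y)$ if $Q$ is a $K_4$. Every weight is at most $\frac{16}9<2$. Call the walk *degenerate* if $x\in N[u]$ or $v\in N[y]$.

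*For fixed $x$, $y$ and $Q$, the nondegenerate walks have total weight at most 2.*

To see this, we may assume that there are at least two such walks. In each of them $v\in Q$ and $u,y\notin Q$. Two walks with $v\ne v'$ and $u\ne u'$ would give the 5-cycle $vuyu'v'$. As in Section 2, the walks therefore all share $v$ or all share $u$.

- Suppose they share $v$. By Lemma 3(b), there are exactly two walks, through $u$ and $u'$, and $\{u,u'\}$ is a component of both $G[N(v)]$ and $G[N(y)]$. So none of the edges $vu,vu',uy,u'y$ lies in a $K_4$, and both weights are at most 1.
- Suppose they share $u$. Then $u$ has two neighbours in $Q$, so $Q$ is not a $K_4$. Thus $Q$ is an ordinary triangle $xvv'$, and there are exactly two walks. The triangle $uvv'$ shares an edge with $Q$, so it is also ordinary. Hence $A(v,u),A(v',u)\le1$. Since $B(u,y)\le1$, both weights are at most 1.

This proves the claim. Summing over the blocks at $x$, we see that the nondegenerate walks contribute at most $r(x)$ to $Z(x,y)$.

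Now $\operatorname{tr}(PAZ)=\sum_{x,y}(PA)(y,x)\,Z(x,y)$, and $\sum_y(PA)(y,x)=a(x)$. So the nondegenerate walks contribute at most $\sum_x r(x)a(x)$ to this trace.

By Lemma 3(c), at most $6\Delta^2$ degenerate walks end at any given $y$. If $y$ lies in the class $C$, then $(PA)(y,x)\le\frac43\Delta/|C|$ for every $x$. So the degenerate walks contribute $O(k\Delta^3)=o(n^2)$ to the trace.

Thus (7) gives
$$\lambda^4\le\sum_x r(x)a(x)+O(\varepsilon n^2).$$
Since $\lambda^4=\Theta(n^2)$ and $\varepsilon$ is arbitrary, (4) follows. This proves Theorem 2. ∎

## References

1. N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, *J. Combin. Theory Ser. B* 121 (2016), 146–172.
2. G. R. Blakley and P. Roy, A Hölder type inequality for symmetric matrices with nonnegative entries, *Proc. Amer. Math. Soc.* 16 (1965), 1244–1245.
3. B. Bollobás and E. Győri, Pentagons vs. triangles, *Discrete Math.* 308 (2008), 4332–4336.
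4. D. Conlon, J. Fox, B. Sudakov and Y. Zhao, The regularity method for graphs with few 4-cycles, arXiv:2004.10180 (2020).
5. Q. Cui, E. Győri, C. Zhang and X. Zhu, The maximum number of triangles in a graph without pentagons, arXiv:2611.33685 (2026).
6. P. Erdős and M. Simonovits, Compactness results in extremal graph theory, *Combinatorica* 2 (1982), 275–288.
7. B. Ergemlidze, E. Győri, A. Methuku and N. Salia, A note on the maximum number of triangles in a $C_5$-free graph, *J. Graph Theory* 90 (2019), 227–230.
8. B. Ergemlidze and A. Methuku, Triangles in $C_5$-free graphs and hypergraphs of girth six, arXiv:1811.11873 (2018).
9. Z. Lv, Z. He and M. Lu, Many triangles in $C_5$-free graphs, *Adv. in Appl. Math.* (2024).
10. B. Szegedy, Limits of kernel operators and the spectral regularity lemma, *European J. Combin.* 32 (2011), 1156–1167.
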